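\documentclass[12pt, draftclsnofoot, onecolumn]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{algorithm, algpseudocode}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{A Short Proof of the Performance Guarantee for Minimum $k$-Connected $m$-Fold Dominating Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A fault-tolerant virtual backbone of a wireless sensor network is commonly modeled by a $(k,m)$-CDS: a node set that induces a $k$-connected subgraph and contains at least $m$ neighbors of every other node. Zhang, Zhou, Huang and Du proved that for $m\geq k$ the minimum $(k,m)$-CDS problem has a $(2k-1)\alpha_0$-approximation, where $\alpha_0$ is the ratio available for minimum $(1,m)$-CDS. We give a short, self-contained proof of their theorem. The algorithm fixes a $(1,m)$-CDS and deletes other nodes for as long as the graph stays $k$-connected. The analysis is one double counting. A few more lines improve the ratio to $(k+1)\alpha_0$.
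\end{abstract}

\section{Introduction}

In a wireless sensor network, messages are often relayed by a small subset of the sensors, called a {\em virtual backbone}, so that less energy is spent and fewer transmissions collide. Since sensors may fail, the backbone should keep working after a few of them are lost.

These requirements lead to the following model \cite{Dai}. Let $G=(V,E)$ be a simple graph. A set $C\subseteq V$ is a {\em $k$-connected $m$-fold dominating set}, or {\em $(k,m)$-CDS}, if the induced subgraph $G[C]$ is $k$-connected and each node outside $C$ is adjacent to at least $m$ nodes of $C$. The case $k=m=1$ is the usual {\em connected dominating set} (CDS). The problem is to find a $(k,m)$-CDS of minimum size. We assume throughout that $m\geq k$ and that $G$ is $k$-connected, and we write $\Delta$ for the maximum degree of $G$.

\subsection{Related Works}

Guha and Khuller \cite{Guha} established a logarithmic ratio for minimum CDS, together with a logarithmic hardness bound. On unit disk graphs (UDG), Cheng {\it et al.} \cite{Cheng} found a polynomial-time approximation scheme (PTAS). For $(1,m)$-CDS in general graphs, Zhou {\it et al.} \cite{Zhou} obtained ratio $2+\ln(\Delta+m-2)$. Asymptotically the same ratio is known for $k=2$ \cite{Shi} and $k=3$ \cite{Zhang3}.

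The first guarantee for arbitrary $k$ in general graphs is due to Zhang, Zhou, Huang and Du \cite{ZZHD}. They enlarge a $(1,m)$-CDS $C_0$ to a $(k,m)$-CDS with at most $(2k-1)|C_0|$ nodes, raising the connectivity by one in each of $k-1$ phases. In phase $i$ they create an $i$-block if there is none, and grow it by paths with at most two internal nodes. An inner loop uncrosses separators until a suitable path appears.

Other approaches pass through rooted connectivity. Fukunaga \cite{Fukunaga} covers minimal rooted cuts by short paths, which enlarges an $m$-fold dominating set by a factor of $O(k5^k)$. Nutov \cite{Nutov1,Nutov2} handles node weights by combining algorithms for rooted subset connectivity with Mader's theorem on cycles of critical edges \cite{Mader}. Table \ref{tab1} collects these results.

\renewcommand{\arraystretch}{1.2}
\begin{table}[h!]
\centering
\begin{tabular}{|c|c|c|c|}
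\hline
graph & $(k,m)$ & ratio & reference\\
\hline
general & $(1,m)$ & $2+\ln(\Delta+m-2)$ & \cite{Zhou}\\
\hline
general & $(2,m)$, $(3,m)$ & $\ln\Delta+o(\ln\Delta)$ & \cite{Shi,Zhang3}\\
\hline
general & $(k,m)$ & $(2k-1)\alpha_0$ & \cite{ZZHD}, reproved in Theorem \ref{thm-main}\\
\hline
general & $(k,m)$ & $(k+1)\alpha_0$ & Theorem \ref{thm-sharp}\\
\hline
general, weighted & $(k,m)$ & $O(k^2\ln|V|)$, then $O(k\ln |V|)$ & \cite{Nutov1,Nutov2}\\
\hline
UDG, weighted & $(k,m)$ & constant for fixed $k$ & \cite{Fukunaga,ShiUDG,Nutov1,Nutov2}\\
\hline
\end{tabular}
\vskip 0.2cm
\caption{Ratios for $m\geq k$, with $\alpha_0$ denoting the ratio for $(1,m)$-CDS.}
\label{tab1}
\end{table}

\subsection{Our Contribution}

We prove the main theorem of \cite{ZZHD} by showing that the additional nodes need not be chosen with any care: {\em every} inclusion-minimal $k$-connected superset of $C_0$ has at most $(2k-1)|C_0|$ nodes. The analysis therefore looks at a single graph, the output. It needs no phases, blocks, paths or roots, and it relies on no cited theorem about connectivity. The same count also yields the bound $(k+1)|C_0|$, which we have not found in the literature.

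The only tool is that two intersecting small fragments meet in a small fragment. This is a standard uncrossing fact (see \cite{Jordan,KN,Laekhanukit} for versions of it), and we include its short proof. A similar lemma is one of the ingredients of \cite{ZZHD}, from which we also take the plan of comparing the output with a $(1,m)$-CDS. Associating with each node its closest minimum separator is a known idea as well; see Pettie and Yin \cite{Pettie}. What we add is the counting in Section \ref{algo}.

Section \ref{Pre} proves the fact about fragments. Section \ref{algo} gives the algorithm, the proof of the theorem, and then the improvement. Section \ref{con} closes with a question.

\section{Preliminary Results}\label{Pre}

A {\em separator} of a graph is a node set whose removal leaves a disconnected graph. For $k\geq 2$, a graph is {\em $k$-connected} if it has more than $k$ nodes and no separator with fewer than $k$ nodes; $1$-connected means connected. In this section, $H$ is a $k$-connected graph on $n$ nodes. For $A\subseteq V(H)$, let $N(A)$ be the set of nodes of $H$ outside $A$ with a neighbor in $A$, and let $N[A]=A\cup N(A)$.

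\begin{definition}
A nonempty set $A\subseteq V(H)$ is a {\em small fragment} if $|N(A)|=k$ and $|A|\leq (n-k)/2$.
\end{definition}

\begin{lemma}\label{lem-fragment}
If $A$ and $B$ are small fragments and $A\cap B\neq\emptyset$, then $A\cap B$ is a small fragment.
\end{lemma}
\begin{proof}
Every nonempty set $Z$ with $|Z|\leq n-k$ has $|N(Z)|\geq k$, because either $N(Z)$ is a separator or $N(Z)=V(H)\setminus Z$. This applies to both $A\cap B$ and $A\cup B$. On the other hand, $N[A\cap B]\subseteq N[A]\cap N[B]$ and $N[A\cup B]=N[A]\cup N[B]$. Adding cardinalities and subtracting $|A\cap B|+|A\cup B|=|A|+|B|$, we get
\[
|N(A\cap B)|+|N(A\cup B)|\leq |N(A)|+|N(B)|=2k.
\]
Hence $|N(A\cap B)|=k$.
\end{proof}

\begin{corollary}\label{cor-least}
If a node $u$ lies in some small fragment, then the intersection $A_u$ of all small fragments containing $u$ is itself a small fragment.
\end{corollary}

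\section{Algorithm and Its Analysis}\label{algo}

\subsection{Outline of the Algorithm}

We compute a $(1,m)$-CDS $C_0$. Then, starting from the whole graph, we delete nodes outside $C_0$ one at a time while this preserves $k$-connectivity. Each surviving node outside $C_0$ will turn out to lie in one of the separators $N(A_u)$. The separators with $u\in C_0$ account for at most $(k-1)|C_0|$ such nodes, and domination shows that the others account for at most $(k-1)|C_0|$ more.

\subsection{Counting the Nodes That Cannot Be Deleted}

\begin{lemma}\label{lem-count}
Suppose $k\geq 2$, $H$ is a $k$-connected graph, $C_0$ is a $(1,k)$-CDS of $H$, and $X=V(H)\setminus C_0$. If there is no $x\in X$ for which $H-x$ is $k$-connected, then $|X|\leq 2(k-1)|C_0|$.
\end{lemma}
\begin{proof}
We may assume $|X|\geq 2$. Then $|C_0|\geq k$ by domination, so $H$ has $n\geq k+2$ nodes. For a node $u$, put $X_u=N(A_u)\cap X$ if $u$ lies in a small fragment, and $X_u=\emptyset$ otherwise.

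\medskip
$(P_1)$ {\em Every $x\in X$ belongs to $X_u$ for some node $u$.}

The graph $H-x$ has more than $k$ nodes and is not $k$-connected, so $x$ lies in a separator $S$ of $H$ with $|S|\leq k$. Let $A$ be the node set of a smallest component of $H-S$. Since $N(A)\subseteq S$ is also a separator, $N(A)=S$ and $|S|=k$. Thus $A$ is a small fragment and $x$ has a neighbor $u\in A$. As $A_u\subseteq A$ contains $u$ but not $x$, we have $x\in X_u$.

\medskip
$(P_2)$ {\em $|X_v|\leq k-1$ for every $v\in C_0$.}

Otherwise $N(A_v)$ is disjoint from $C_0$. Then $C_0\subseteq A_v$ because $H[C_0]$ is connected, and so $N[A_v]=V(H)$ because $C_0$ is dominating. This gives $|A_v|=n-k$, which is too large for a small fragment.

\medskip
By $(P_1)$, we can choose an inclusion-minimal set $Y\subseteq X$ such that
\begin{equation}\label{eq-cover}
X=\bigcup_{u\in C_0\cup Y}X_u.
\end{equation}
By minimality, every $y\in Y$ satisfies
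\begin{equation}\label{eq-distinct}
X_y\neq\emptyset\quad\mbox{and}\quad X_y\neq X_u\ \mbox{ for all } u\in (C_0\cup Y)\setminus\{y\}.
\end{equation}

$(P_3)$ {\em Every $y\in Y$ has at least $|X_y|$ neighbors $v\in C_0\cap A_y$, and $y\in X_v$ for each of them.}

Node $y$ has at least $k$ neighbors in $C_0$, all lying in $A_y\cup N(A_y)$. Since $N(A_y)$ contains only $k-|X_y|$ nodes of $C_0$, at least $|X_y|$ of these neighbors lie in $A_y$. Let $v$ be one of them, so that $A_v\subseteq A_y$. If $y\in A_v$, then also $A_y\subseteq A_v$, and $X_y=X_v$ contradicts \eqref{eq-distinct}. Hence $y\in N(A_v)$, that is, $y\in X_v$.

\medskip
Now count the pairs $(v,y)\in C_0\times Y$ with $y\in X_v$. By $(P_3)$,
\begin{equation}\label{eq-double}
\sum_{y\in Y}|X_y|\leq\sum_{v\in C_0}|X_v\cap Y|.
\end{equation}
Using \eqref{eq-cover}, \eqref{eq-double} and $(P_2)$ in turn,
\[
|X|\leq\sum_{v\in C_0}|X_v|+\sum_{y\in Y}|X_y|\leq 2\sum_{v\in C_0}|X_v|\leq 2(k-1)|C_0|.\qedhere
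\]
\end{proof}

\subsection{To Sum Up}

Algorithm \ref{algo1} is the whole procedure. Fragments appear only in the analysis and are never computed.

\begin{algorithm}[h!]
\caption{}\label{algo1}
Input: A $k$-connected graph $G=(V,E)$ and an integer $m\geq k$.

Output: A $(k,m)$-CDS of $G$.
\begin{algorithmic}[1]
\State Compute an $\alpha_0$-approximate minimum $(1,m)$-CDS $C_0$, and set $C\leftarrow V$.
\While{there is $x\in C\setminus C_0$ such that $G[C\setminus\{x\}]$ is $k$-connected}
    \State $C\leftarrow C\setminus\{x\}$.
\EndWhile
\State Return $C$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Zhang, Zhou, Huang and Du \cite{ZZHD}]\label{thm-main}
Let $m\geq k\geq 1$, let $G$ be $k$-connected, and let $opt$ be the minimum size of a $(k,m)$-CDS of $G$. Given a polynomial-time $\alpha_0$-approximation for minimum $(1,m)$-CDS, one can compute in polynomial time a $(k,m)$-CDS with at most $(2k-1)\alpha_0\cdot opt$ nodes. In particular, the ratio $(2k-1)(2+\ln(\Delta+m-2))$ is achievable in general graphs, and this is $O(\ln\Delta)$ when $k$ and $m$ are fixed. In unit disk graphs, a PTAS for $(1,m)$-CDS yields the ratio $2k-1+\varepsilon$.
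\end{theorem}
\begin{proof}
Algorithm \ref{algo1} makes $O(|V|^2)$ tests of $k$-connectivity, each taking polynomial time by maximum flow. At all times $G[C]$ is $k$-connected and $C\supseteq C_0$, so the output $C$ is a $(k,m)$-CDS.

If $k=1$, then every superset of $C_0$ induces a connected graph, so $C=C_0$. If $k\geq 2$, then Lemma \ref{lem-count} applies to $H=G[C]$, by the stopping rule and because $m\geq k$. In both cases $|C|\leq (2k-1)|C_0|$. Every $(k,m)$-CDS is a $(1,m)$-CDS, so $|C_0|\leq\alpha_0\cdot opt$.

For general graphs, use in line 1 the polynomial-time algorithm of \cite{Zhou}, whose ratio for minimum $(1,m)$-CDS is $\alpha_0=2+\ln(\Delta+m-2)$. Given a PTAS, take $\alpha_0=1+\varepsilon/(2k-1)$.
\end{proof}

\subsection{A Sharper Constant}

The proof of Theorem \ref{thm-main} is complete. Its final estimate may count a node of $Y$ many times, and counting each such node once gives a better ratio for $k\geq 3$.

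\begin{theorem}\label{thm-sharp}
Under the hypotheses of Lemma \ref{lem-count}, $|X|\leq k|C_0|$. Consequently, Algorithm \ref{algo1} returns at most $(k+1)|C_0|\leq (k+1)\alpha_0\cdot opt$ nodes.
\end{theorem}
\begin{proof}
Again assume $|X|\geq 2$, keep the notation of the proof of Lemma \ref{lem-count}, and let $Y_0=\{y\in Y: X_y\cap Y=\emptyset\}$. By \eqref{eq-distinct} and $(P_3)$, each $y\in Y_0$ can be assigned a neighbor in $C_0\cap A_y$. Suppose distinct $y,z\in Y_0$ are assigned the same node. Then $z\in N[A_y]$ and $z\notin X_y$, so $z\in A_y$. Symmetrically $y\in A_z$, so $A_y=A_z$, contradicting \eqref{eq-distinct}. Hence $|Y_0|\leq|C_0|$, and therefore $|Y|\leq |C_0|+\sum_{y\in Y}|X_y\cap Y|$. Together with \eqref{eq-cover}, \eqref{eq-double} and $(P_2)$, this gives
\begin{align*}
|X|&\leq |Y|+\sum_{y\in Y}|X_y\setminus Y|+\sum_{v\in C_0}|X_v\setminus Y|\\
&\leq |C_0|+\sum_{y\in Y}|X_y|+\sum_{v\in C_0}|X_v\setminus Y|
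\;\leq\; |C_0|+\sum_{v\in C_0}|X_v|\;\leq\; k|C_0|.
\end{align*}
The claim about the algorithm follows as in Theorem \ref{thm-main}.
\end{proof}

For $m=k\geq 2$, no method of enlarging a given $C_0$ can guarantee a factor below $k+1$. To see this, take a clique $K=\{s_1,\ldots,s_k\}$ and let $S=K\setminus\{s_k\}$. For $i=1,\ldots,r$, add a set $W_i$ of $k-1$ nodes, each joined to all of $S$, a node $v_i$ joined to $W_i\cup\{s_1\}$, and a node $x_i$ joined to $W_i\cup K$.

This graph is $k$-connected. Indeed, after removing $S$, all nodes reach $s_k$ through the nodes $x_i$. After removing any other set of fewer than $k$ nodes, some node of $S$ survives. It is adjacent to all other survivors except possibly the nodes $v_i$, and each $v_i$ keeps one of its $k$ neighbors.

The set $C_0=K\cup\{v_1,\ldots,v_r\}$ is a $(1,k)$-CDS of size $k+r$. A $k$-connected superset must contain $W_i$, because $v_i$ has degree $k$. It must contain $x_i$, because otherwise $S$ separates $v_i$ from $s_k$. So it has $k+(k+1)r$ nodes, and the ratio of the two sizes tends to $k+1$ as $r\to\infty$.

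\section{Conclusion}\label{con}

The $(2k-1)\alpha_0$ guarantee of \cite{ZZHD} follows from deleting redundant nodes in any order and applying one double counting to what remains. The same algorithm in fact has ratio $(k+1)\alpha_0$. The example above limits only the comparison with $|C_0|$, and says nothing about the hardness of approximation. It would be interesting to know whether a direct comparison with the optimum can remove the factor $k$ in front of $\ln\Delta$.

\end{document}
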